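\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{co}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Exact criteria for large deviations and harmonic moments of a branching process in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textsc{Abstract}. Let $(Z_n)$ be a branching process in an i.i.d.\ environment $\xi$, of which we only require that the conditional means be positive and finite. We find a necessary and sufficient condition for $(\log Z_n)/n$ to satisfy a large deviation principle, and we identify the rate function. The only obstruction is an irregular upper tail of $Z_1$. In particular, the lower deviations of a supercritical process require no moment assumption, even when extinction is possible. In the supercritical case we also find a necessary and sufficient condition for the non-degenerate limit $W$ of $Z_n/\E[Z_n|\xi]$ to have a harmonic moment of a given order.

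\section{Introduction and main results}

Branching processes in a random environment go back to Smith \& Wilkinson (1969, \cite{SW}) and Athreya \& Karlin (1971, \cite{AK}). Their large deviations on the logarithmic scale were studied by Bansaye \& Berestycki (2009, \cite{BBe}), B\"oinghoff \& Kersting (2010, \cite{BK}), Bansaye \& B\"oinghoff (2011, \cite{BB1}; 2013, \cite{BB2}), Huang \& Liu (2012, \cite{HL}) and Grama, Liu \& Miqueu (2017, \cite{GLM1}). For exact asymptotics of the upper tail, see Buraczewski \& Dyszewski (2022, \cite{BD}) and Gonz\'alez, Minuesa, del Puerto \& Vidyashankar (2026, \cite{GMPV}). All these works impose moment or boundedness conditions, whereas Cram\'er's theorem for a real random walk needs none. Here we determine exactly when the large deviation principle holds, and exactly when the martingale limit has harmonic moments. This gives the two corresponding theorems of \cite{HL} in necessary and sufficient form.

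We first fix the notation. The environment $\xi=(\xi_0,\xi_1,\ldots)$ is an i.i.d.\ sequence, and each $\xi_n$ determines a law $(p_i(\xi_n))_{i\ge0}$ with mean $m_n$. We write $p_i=p_i(\xi_0)$. The process is given by
\[
Z_0=1,\qquad Z_{n+1}=\sum_{i=1}^{Z_n}X_{n,i},
\]
where, under the quenched law $\P_\xi$, the $X_{n,i}$ are independent and $X_{n,i}$ has the law determined by $\xi_n$. Under the annealed law $\P$, the sequence $(Z_n)$ is a Markov chain. We write $\P_k$ and $\E_k$ when it starts from $k$ individuals. Put $\Pi_n=m_0\cdots m_{n-1}$, $W_n=Z_n/\Pi_n$ and $W=\lim W_n$. \emph{Our only standing assumption is}
\[
0<m_0<\infty\quad a.s.
\]
Thus the process may die out, and it need not be supercritical.

Let $\Lambda(t)=\log\E m_0^t\in(-\infty,\infty]$, and write $f^*(x)=\sup_{t\in\R}\{tx-f(t)\}$ for any function $f$. Let $\cS$ be the set of $j\ge1$ such that $\P(Z_n=j)>0$ for some $n\ge0$. Define
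\[
\gamma=\sup_{j\in\cS,\ n\ge1}\P_j(Z_n=j)^{1/n},\qquad
\beta=\sup\{t\ge0:\E Z_1^t<\infty\},\qquad
\kappa=\sup\{t\ge0:\E m_0^t<\infty\}.
\]
If $p_0=0$ a.s., then $\P_j(Z_n=j)=(\E p_1^j)^n$, so $\gamma=\E p_1$. In general $\gamma$ measures the cost of remaining small but alive. Such rates were studied by Bansaye \& B\"oinghoff (2014, \cite{BB3}), and closed formulas are known only in special cases. Set
\[
L(t)=\max\{\Lambda(t),\log\gamma\},\qquad
I(x)=\sup_{t\le\beta}\{tx-L(t)\}\quad(x\ge0),\qquad I(x)=\infty\quad(x<0).
\]
If $\beta\ge\kappa$, then $I=L^*$ on $[0,\infty)$.

We use the convention $\log0=-\infty$. We say that $(\log Z_n)/n$ satisfies a large deviation principle (LDP) with rate function $\tilde I:\R\to[0,\infty]$ if $\tilde I$ is lower semicontinuous and, for every Borel set $B\subset\R$,
\begin{equation}\label{ldp}
-\inf_{B^o}\tilde I\le\liminf_{n\to\infty}\frac1n\log\P\Big(\frac{\log Z_n}n\in B\Big)
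\le\limsup_{n\to\infty}\frac1n\log\P\Big(\frac{\log Z_n}n\in B\Big)\le-\inf_{\bar B}\tilde I .
\end{equation}

\begin{thm}[Large deviation principle]\label{T1}
The sequence $(\log Z_n)/n$ satisfies an LDP with some rate function if and only if
\begin{equation}\label{R}
\beta\ge\kappa\qquad\text{or}\qquad \lim_{z\to\infty}\frac{\log\P(Z_1>z)}{\log z}\ \text{ exists}.
\end{equation}
The rate function is then $I$. Whether or not (\ref{R}) holds, the upper bound in (\ref{ldp}) holds with $I$, and the lower bound holds with $-\inf_{B^o\cap[0,\infty)}L^*$.
\end{thm}

Condition (\ref{R}) can fail even in a constant environment. An example is $\P(Z_1=N_i)=cN_i^{-2}$ with $N_i=2^{2^i}$. The condition plays no role in the lower deviations.

\begin{co}\label{C1}
Suppose that $\mu=\E\log m_0\in(0,\infty)$. Then
\[
\lim_{n\to\infty}\frac1n\log\P(1\le Z_n\le e^{xn})=-L^*(x)
\]
for every $x\in(0,\mu)$, except possibly, when $\gamma=0$, at the left endpoint of $\{\Lambda^*<\infty\}$.
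\end{co}

\begin{co}\label{C2}
Suppose that $p_0=0$ a.s. Then $(\log Z_n)/n$ satisfies the LDP with rate function $\Lambda^*$ if and only if $\beta\ge\kappa$ and $p_1\in\{0,1\}$ a.s.
\end{co}

\noindent\textbf{Remark.} Huang \& Liu \cite[Theorem 1.1]{HL} obtained the LDP with rate function $\Lambda^*$ when $p_0=p_1=0$ a.s., $\beta=\infty$, and
\[
\text{(H)}\qquad m_0\ge A_1\ \text{ and }\ \E_\xi Z_1^{1+\delta}\le A^{1+\delta}\ \text{ a.s., for some constants }\delta>0,\ A>A_1>1.
\]
The limit in Corollary \ref{C1} was found by Bansaye \& B\"oinghoff \cite[Theorem 3.1]{BB2}. They assume that $m_0/(1-p_0)$ has moments of all positive orders, that $m_0$ has a moment of some negative order, and that (\ref{KS}) below holds. Their Theorem 3.2 is a variant under a uniform second moment bound. Grama, Liu \& Miqueu \cite{GLM1} weakened the moment assumptions when $p_0=0$.

For the upper deviations, Bansaye \& B\"oinghoff \cite{BB1} assume that $\beta>1$, that the limit in (\ref{R}) exists, and that the quenched offspring tails obey a power bound uniformly in the environment. Theorem \ref{T1} needs neither the first nor the third assumption, and it shows that the second is necessary when $\beta<\kappa$.

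The strategies behind our lower bound (stay small, jump once, follow the environment) come from \cite{BBe,BK,BB1,BB2}. For $p_0=0$, the function $\max\{\Lambda,\log\gamma\}$ appears in \cite{GLM1}.

\medskip
The upper bound in Theorem \ref{T1} rests on the following result.

\begin{thm}[Moments of $Z_n$]\label{T2}
Let $t\in\R$ satisfy $\E[Z_1^t;Z_1>0]<\infty$, which is automatic for $t\le0$. Then
\begin{equation}\label{mom}
\limsup_{n\to\infty}\frac1n\log\E[Z_n^t;Z_n>0]\le L(t).
\end{equation}
If $\E\log m_0\in(0,\infty)$, the limit exists and equals $\inf_{s\ge t}L(s)$.
\end{thm}

The difficulty for $t<0$ is that a large population may collapse in one generation without dying out. The hypotheses of earlier works keep such collapses under control. We show that no hypothesis is needed (Lemma \ref{down}). If a collapse were too likely, the process could stay bounded cheaply by growing and collapsing in turn, and this would contradict the definition of $\gamma$.

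\medskip
We now turn to the harmonic moments of $W$. For these we assume the usual conditions
\begin{equation}\label{KS}
\E\log m_0\in(0,\infty)\qquad\text{and}\qquad\E\frac{Z_1}{m_0}\log^+Z_1<\infty .
\end{equation}
They imply that $\E W=1$, and that $W>0$ a.s.\ if $p_0=0$ a.s.; see Tanny (1988, \cite{Ta}). For $t>0$ and $a>0$, put
\[
\psi(t)=\E_\xi\min(W_1,t),\qquad F(t)=\P_\xi(W_1\le t\mid W_1>0),\qquad
J_a=\E\int_0^\infty F(t)\big(\psi(t)^{-a}-1\big)\frac{dt}t .
\]
The integrand is nonnegative and depends only on the offspring law of one generation.

\begin{thm}[Harmonic moments of $W$]\label{T3}
Assume (\ref{KS}) and let $a>0$. Then $\E[W^{-a};W>0]<\infty$ if and only if $J_a<\infty$ and
\begin{equation}\label{ret}
\sum_{n\ge0}\E_j[\Pi_n^a;Z_n=j]<\infty\qquad\text{for all }j\in\cS .
\end{equation}
In particular, when $p_0=0$ a.s.,
\[
\E W^{-a}<\infty\qquad\text{if and only if}\qquad \E p_1m_0^a<1\ \text{ and }\ J_a<\infty .
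\]
\end{thm}

\begin{co}\label{C3}
(i) Assume (\ref{KS}), $p_0=0$ a.s.\ and $\E m_0^{a-1}Z_1\log Z_1<\infty$. Then $\E W^{-a}<\infty$ if and only if $\E p_1m_0^a<1$.

(ii) There is a process satisfying (\ref{KS}), with $p_0=p_1=0$ a.s.\ and $\E m_0^t<\infty$ for all $t$, such that $\E W^{-a}=\infty$ for every $a>0$.
\end{co}

\noindent\textbf{Remark.} The criterion $\E p_1m_0^a<1$ is due to Huang \& Liu \cite[Theorem 1.4]{HL}, who assume (H), $p_0=0$ and $\operatorname{ess\,sup}p_1<1$. The question was taken up again by Grama, Liu \& Miqueu (2023, \cite{GLM2}). Chen \& Zhang (2026, \cite{CZ}) found the exact left tail of $W$ under (H) and further conditions. Theorem 2.1 of the preprint version of \cite{GLM2} asserts the criterion under (\ref{KS}), $p_0=0$ and $\E m_0^p<\infty$ for some $p>a$. The published version mentions a gap in the original manuscript, and Corollary \ref{C3}(ii) shows that the preprint statement is false in that generality.

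\medskip
Section \ref{S2} contains the proofs of Theorem \ref{T3} and Corollary \ref{C3}. Theorem \ref{T2} is proved in Section \ref{S3}, and Theorem \ref{T1} and its corollaries in Section \ref{S4}. From Section \ref{S2}, these later sections use only Lemmas \ref{thin} and \ref{ker}. The second of these concerns general nonnegative matrices and is proved in an appendix.

\section{Harmonic moments of $W$}\label{S2}

We begin with two lemmas that do not need (\ref{KS}). Write $T_k=X_{0,1}+\cdots+X_{0,k}$.

\begin{lem}\label{thin}
If $1\le k'\le k$ and $\varphi:(0,\infty)\to[0,\infty)$ is nonincreasing, then
\[
\E_\xi[\varphi(T_{k'});T_{k'}>0]\ge\frac{k'}k\,\E_\xi[\varphi(T_k);T_k>0].
\]
\end{lem}

\begin{proof}
The left side is at least $\E_\xi[\varphi(T_k)T_{k'}/T_k;T_k>0]$. By exchangeability this equals the right side.
\end{proof}

For a nonnegative matrix $Q$ on $\cS$, let $Q1(k)=\sum_jQ(k,j)$ and $\|Q\|=\sup_kQ1(k)$. For $\Delta\subset\cS$, let $Q_\Delta$ be obtained by making $\Delta$ absorbing: the rows indexed by $\Delta$ are replaced by those of the identity matrix.

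\begin{lem}\label{ker}
Let $\|Q\|<\infty$ and let $\Delta$ be finite. If $\sup_n\|Q_\Delta^n\|<\infty$ and $\sum_nQ^n(j,j)<\infty$ for all $j\in\Delta$, then $\sup_n\|Q^n\|<\infty$.
\end{lem}

In the rest of this section we assume (\ref{KS}) and fix $a>0$. All constants are deterministic. Write $Y=W_1$, $q=1-p_0$ and $A_k=T_k/(km_0)$. By (\ref{KS}), and by Jensen's inequality under $\P_\xi(\cdot\mid Y>0)$,
\begin{equation}\label{ylog}
\E\log(1/q)\le\E Y\log^+Y<\infty .
\end{equation}
Truncating the variables $X_{0,i}/m_0$ at $\sqrt k$ and using the quenched variance, we get
\[
\E|A_k-1|\le\epsilon_k:=2\E[Y;Y>\sqrt k]+k^{-1/4}.
\]
The sequence $(\epsilon_k)$ decreases, and $\sum_k\epsilon_k/k<\infty$ by (\ref{ylog}). For $\eta\in(0,1)$ we have
\begin{equation}\label{err}
\E[|A_k^{-a}-1|;A_k>\eta]+\P(A_k\le\eta)\le C_\eta\epsilon_k .
\end{equation}
Put $d_\eta(k)=\E[A_k^{-a};0<A_k\le\eta]$. By (\ref{err}), $d_\eta(k)=\E[A_k^{-a};A_k>0]-1+O(\epsilon_k)$. Hence the condition
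\begin{equation}\label{D}
\sum_{k\ge1}d_\eta(k)/k<\infty
\end{equation}
does not depend on $\eta\in(0,1)$. Lemma \ref{thin} also gives
\begin{equation}\label{reg}
d_\eta(k)\le D^{1+a}d_{D\eta}(k')\qquad\text{if }k'\le k\le Dk'.
\end{equation}

\begin{lem}\label{equiv}
Condition (\ref{D}) holds if and only if $J_a<\infty$.
\end{lem}

\begin{proof}
Let $h(s)=\E_\xi e^{-sY}$, so that $h(s)\ge\max(e^{-s},p_0)$. The formula $\Gamma(a)y^{-a}=\int_0^\infty e^{-sy}s^{a-1}ds$ gives
\[
\Gamma(a)k^{-a}\big(\E_\xi[A_k^{-a};A_k>0]-1\big)=u_k-v_k,
\]
where
\begin{align*}
u_k&=\int_0^{q/2}(h^k-e^{-ks})s^{a-1}ds+\int_{q/2}^\infty(h^k-p_0^k)s^{a-1}ds\ \ge0,\\
v_k&=a^{-1}(q/2)^ap_0^k+\int_{q/2}^\infty e^{-ks}s^{a-1}ds .
\end{align*}
Write $(1-z)^{-a}=1+\sum_{k\ge1}c_kz^k$, so that $c_k\asymp k^{a-1}$. Then $\sum_kc_kv_k\le C(1+\log(1/q))$, which is integrable by (\ref{ylog}). So (\ref{D}) is equivalent to the integrability of $\sum_kc_ku_k=K_1+K_2$, where
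\[
K_1=\int_0^{q/2}\big[(1-h)^{-a}-(1-e^{-s})^{-a}\big]s^{a-1}ds,\qquad
K_2=\int_{q/2}^\infty\big[(1-h)^{-a}-q^{-a}\big]s^{a-1}ds .
\]
Put $t=1/s$, $t_0=2/q$ and $\chi(t)=t(1-h(1/t))$. Then $\psi/2\le\chi\le\psi\le1$. Let $U_1$ and $U_2$ be the integrals of $F(t)(\psi(t)^{-a}-1)/t$ over $(t_0,\infty)$ and $(0,t_0)$ respectively, so that $J_a=\E(U_1+U_2)$.

Up to a bounded term, $K_1$ equals $\int_{t_0}^\infty(\chi^{-a}-1)\,dt/t$. Treating the cases $\psi\ge1/2$ and $\psi<1/2$ separately, we see that
\[
\psi^{-a}-1\le\chi^{-a}-1\le C(\psi^{-a}-1)+C(1-\chi).
\]
Since $1-\chi(t)\le\E_\xi[Y\min(1,Y/t)]$, (\ref{ylog}) gives $\E\int_1^\infty(1-\chi)\,dt/t<\infty$. Also $F\ge1/2$ on $(t_0,\infty)$, because $\E_\xi[Y\mid Y>0]=1/q$. Therefore $\E K_1<\infty$ if and only if $\E U_1<\infty$.

For $K_2$ we use $1-r^a\asymp1-r$ on $[0,1]$, with $r=(1-h)/q$. Here
\[
1-r=\E_\xi[e^{-Y/t}\mid Y>0]=\int_0^\infty F(ut)e^{-u}du.
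\]
It follows that
\[
K_2\asymp\int_0^\infty G(u)e^{-u}du,\qquad\text{where}\quad G(u)=\int_0^{t_0}F(ut)\psi(t)^{-a}\frac{dt}t .
\]
The function $G$ is nondecreasing and $G(1)\ge U_2$, so $K_2\ge cU_2$. For $u\ge1$ we have $\psi(ut)\le u\psi(t)$, and for $t\le t_0/4$ we have $\psi(t)\le qt\le1/2$. Hence, for $u\geq1$,
\[
G(u)\le u^a\int_0^{ut_0}F(t)\psi(t)^{-a}\frac{dt}t\le u^a\big(C(U_1+U_2)+\log(4u)\big).
\]
Thus $K_2\le C(1+U_1+U_2)$, which completes the proof.
\end{proof}

The next lemma says that the process spends a bounded mean time at each scale.

\begin{lem}\label{green}
There are constants $c>0$ and $n_0\ge1$ such that, for all $k\ge1$ and $y\ge1$,
\[
\P_k(Z_n>2k\text{ for all }n\ge n_0)\ge c,\qquad\sum_{n\ge0}\P_k(y\le Z_n\le2y)\le n_0/c .
\]
\end{lem}

\begin{proof}
The variable $V=\inf_{n\ge0}W_n\in[0,1]$ is positive on $\{W>0\}$, so $v=\E V>0$. Under $\P_k$ we have $Z_n\ge k\Pi_n\bar V$, where $\bar V$ is the average of the copies of $V$ attached to the $k$ ancestors. As $\bar V\le1$ and $\E_k\bar V=v$, we get $\P_k(\bar V\ge v/2)\ge v/2$. Choose $n_0$ such that $\P(\Pi_n>4/v\text{ for all }n\ge n_0)\ge1-v/4$. The first claim follows with $c=v/4$.

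By the Markov property, a visit to $[y,2y]$ has conditional probability at least $c$ of being followed by no visit $n_0$ or more steps later. At most $n_0$ visits can have this property, which gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For $k,j\in\cS$, let $P(k,j)=\P_k(Z_1=j)$ and $Q(k,j)=\E[A_k^{-a};T_k=j]$. Since the environment is i.i.d.,
\[
Q^n(k,j)=\E_k[(W_n/k)^{-a};Z_n=j].
\]
Thus (\ref{ret}) says that $\sum_nQ^n(j,j)<\infty$. If $p_0=0$ a.s., then $Q^n(j,j)=(\E p_1^jm_0^a)^n$, so (\ref{ret}) reduces to $\E p_1m_0^a<1$. By Lemma \ref{equiv} we may replace the condition $J_a<\infty$ by (\ref{D}).

\emph{Sufficiency.} Assume (\ref{D}) and (\ref{ret}). Put
\[
\delta(k)=\E[(A_k^{-a}-1)^+;A_k>0],\qquad \delta_l^*=\max_{2^l\le k\le2^{l+1}}\delta(k).
\]
By (\ref{err}) and (\ref{reg}), for $l\ge1$,
\[
\delta_l^*\le C\epsilon_{2^l}+4^{1+a}\min_{2^{l-1}\le k'<2^l}d_{1/2}(k').
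\]
Hence $\sum_l\delta^*_l<\infty$ and $\|Q\|\le1+\sup_k\delta(k)<\infty$. Choose $l_0$ with $(n_0/c)\sum_{l\ge l_0}\delta_l^*\le1/2$, and let $\Delta=\cS\cap[1,2^{l_0})$.

Let $R$ be the entrywise positive part of $Q_\Delta-P_\Delta$. Then $R1(k)\le\delta(k)\mathbf 1_{\{k\ge2^{l_0}\}}$, so Lemma \ref{green} gives $\sum_iP_\Delta^iR1\le1/2$. Iterating $Q_\Delta\le P_\Delta+R$, as in Khas'minskii's lemma \cite{Kh}, we obtain
\[
Q_\Delta^n1\le P_\Delta^n1+\sum_{i<n}P_\Delta^iRQ_\Delta^{n-1-i}1\le1+\tfrac12\max_{i<n}\|Q_\Delta^i\| .
\]
By induction, $\|Q_\Delta^n\|\le2$ for all $n$. Fatou's lemma and Lemma \ref{ker} now give
\[
\E[W^{-a};W>0]\le\sup_nQ^n1(1)<\infty .
\]

\emph{Necessity.} Assume $\E[W^{-a};W>0]<\infty$. By Jensen's inequality,
\begin{equation}\label{jen}
\E[V^{-a};B]\ge\P(B)^{1+a}\qquad\text{whenever }V\ge0,\ \E V\le1,\ B\subset\{V>0\}.
\end{equation}
Let $\tau$ be a stopping time of the filtration $\sigma(\xi_l,X_{l,i}:l<n,\ i\ge1)$. Applying (\ref{jen}) to $V=W/W_\tau$, conditionally on the past at time $\tau$, we get
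\begin{equation}\label{stop}
\E[W_\tau^{-a};\tau<\infty,Z_\tau>0]\le\P(W>0)^{-1-a}\,\E[W^{-a};W>0].
\end{equation}
Taking $\tau=n$ shows that $\sup_nQ^n1(1)<\infty$. Hence $\sup_nQ^n1(j)<\infty$ for all $j\in\cS$. Also, each $d_\eta(k)$ is finite, by Lemma \ref{thin} with $k'=1$.

Let $j\in\cS$ and $\pi_j=\P_j(Z_n\notin\{0,j\}\text{ for all }n\ge1)$. Lemma \ref{green} and a decomposition at the last visit to $j$ show that $\pi_j>0$. Decomposing at the last visit to $j$ up to time $n$ and using (\ref{jen}), we find
\[
Q^n1(j)\ge\pi_j^{1+a}\sum_{i\le n}Q^i(j,j).
\]
This proves (\ref{ret}).

It remains to prove (\ref{D}). Choose $b\in(0,1)$ such that $\tau=\inf\{n:W_n\notin[b,1/b]\}$ satisfies $\pi:=\P(\tau=\infty)>0$. Let $\eta=b^2/2$. If $\tau>n$ and $0<W_{n+1}/W_n\le\eta$, then $\tau=n+1$ and $W_\tau^{-a}\ge b^a(W_{n+1}/W_n)^{-a}$. So (\ref{stop}) implies
\begin{equation}\label{occ}
\sum_n\E[d_\eta(Z_n);\tau>n]<\infty .
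\end{equation}
The walk $\log\Pi_n$ has a finite positive mean, so by the renewal theorem its overshoots over positive levels form a tight family (see \cite[Chapter 3]{Gut}). Hence there is $M$ such that, for every $y\ge1$, the sequence $(\Pi_n)$ visits $[y,My]$ with probability at least $1-\pi/2$.

Fix an integer $D>M/b^2$ and take $y=D^l/b$ with $l\ge0$. With probability at least $\pi/2$, we have $\tau=\infty$ and $(Z_n)$ visits $[D^l,D^{l+1})$. By (\ref{occ}),
\[
\sum_{l\ge0}\ \min_{D^l\le k'<D^{l+1}}d_\eta(k')<\infty .
\]
For $D^{l+1}\le k<D^{l+2}$, (\ref{reg}) bounds $d_{\eta/D^2}(k)$ by $D^{2+2a}$ times the $l$th term of this series. This proves (\ref{D}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
(i) Since $Y\ge1/m_0$, we have $F(t)=0$ for $t<1/m_0$, and $\psi(t)\ge1/m_0$ for $t\ge1/m_0$. Moreover $1-\psi(t)=\E_\xi(Y-t)^+$. Therefore
\[
J_a\le C\,\E\Big[m_0^a\int_{1/m_0}^\infty(Y-t)^+\frac{dt}t\Big]\le C\,\E m_0^{a-1}Z_1\log Z_1<\infty .
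\]

(ii) For $j\ge4$, let $\P(\xi_0=j)=ce^{-j}$ and $N_j=\lceil\exp(e^j/(j\log^2j))\rceil$. In environment $j$, an individual has $2+(j-2)N_j$ children with probability $1/N_j$, and two children otherwise. Then $m_0=\xi_0$ has all moments. Condition (\ref{KS}) holds because $\sum_je^{-j}\log(jN_j)<\infty$.

If $\xi_0=j$ and $1\le t\le N_j/j$, then $F(t)\ge1/2$ and $\psi(t)\le2/j+t/N_j\le3/j$. Hence, for every $a>0$,
\[
J_a\ge\frac c2\sum_{j\ge4}e^{-j}\big((j/3)^a-1\big)\log^+(N_j/j)=\infty .\qedhere
\]
\end{proof}

\section{Moments of $Z_n$}\label{S3}

From now on only the standing assumption is in force. We first show that the process can follow the environment at any slope, uniformly in the initial population.

\begin{lem}\label{local}
Let $x\in\R$ and $\epsilon>0$. For all large $n$ and all integers $k\ge\max(1,e^{-xn})$,
\[
\P_k\big(ke^{(x-\epsilon)n}\le Z_n\le ke^{(x+\epsilon)n}\big)\ge e^{-n(\Lambda^*(x)+\epsilon)} .
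\]
\end{lem}

\begin{proof}
We may assume $\Lambda^*(x)<\infty$. Let $\delta=\epsilon/4$. Cram\'er's theorem on $\R$ holds without moment conditions \cite[Theorem 2.2.3]{DZ}. It gives an integer $r\ge1$ with
\[
\P(|\log\Pi_r-rx|<r\delta)>e^{-r(\Lambda^*(x)+\delta)}.
\]
For an integer $M$, let $\bar Z_n\le Z_n$ be the process built from the variables $\min(X_{n,i},M)$. Denote its means by $\bar m_n$ and their products by $\bar\Pi_n$. Since $\bar m_n\uparrow m_n$ as $M\to\infty$, we can fix $M$ such that the event
\[
\big\{\bar\Pi_r\ge e^{r(x-\delta)},\ \ \Pi_r\le e^{r(x+\delta)},\ \ M^{-1}\le\bar m_i\le m_i\le M\text{ for }i<r\big\}
\]
has probability at least $e^{-r(\Lambda^*(x)+\delta)}$.

Let $\Omega_n$ be the event that each of the first $\lceil n/r\rceil$ blocks of $r$ environments has this property. With constants independent of $n$ and $k$, we have $\P(\Omega_n)\ge ce^{-n(\Lambda^*(x)+\delta)}$, and on $\Omega_n$,
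\begin{equation}\label{tube}
ce^{i(x-\delta)}\le\bar\Pi_i\le\Pi_i\le Ce^{i(x+\delta)}\qquad(0\le i\le n).
\end{equation}

Fix $\xi\in\Omega_n$ and start with $k$ individuals. The condition on $k$ gives $ke^{ix}\ge1$, so $k\bar\Pi_i\ge ce^{-\delta n}$ for $i\le n$. The truncated offspring variance in generation $i$ is at most $M\bar m_i$. Hence, for large $n$,
\[
\E_\xi\Big(\frac{\bar Z_n}{k\bar\Pi_n}\Big)^2\le1+\sum_{i=1}^n\frac M{k\bar\Pi_i}\le\frac18e^{2\delta n}.
\]
The Paley--Zygmund inequality gives $\P_\xi(\bar Z_n\ge k\bar\Pi_n/2)\ge2e^{-2\delta n}$. Markov's inequality gives $\P_\xi(Z_n>k\Pi_ne^{2\delta n})\le e^{-2\delta n}$. So
\[
\P_\xi\big(k\bar\Pi_n/2\le Z_n\le k\Pi_ne^{2\delta n}\big)\ge e^{-2\delta n}.
\]
We conclude by using (\ref{tube}) and integrating over $\Omega_n$.
\end{proof}

The following bound on collapses is the main step.

\begin{lem}\label{down}
Let $t<0$. Suppose that $\Lambda$ is finite near $t$, that $\Lambda'(t)>0$ and that $\Lambda(t)>\log\gamma$. Then there are $a>|t|$ and $C$ such that
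\begin{equation}\label{coll}
\P_k(0<Z_1\le z)\le C(z/k)^a\qquad\text{for all }k\ge1,\ z>0 .
\end{equation}
\end{lem}

\begin{proof}
Let $x=\Lambda'(t)>0$. Then $\Lambda^*(x)+|t|x=-\Lambda(t)<-\log\gamma$. So we can choose $a>|t|$, $\epsilon>0$ and $r$ such that
\[
\gamma<r<e^{-c},\qquad\text{where}\quad c=\Lambda^*(x)+3\epsilon+a(x+\epsilon).
\]
It suffices to find $R\ge1$ such that $\P_k(0<Z_1\le z)\le(z/k)^a$ whenever $z\ge1$ and $k/z\ge R$; then (\ref{coll}) holds with $C=R^a$. Let $R$ be large, and suppose that this inequality fails for some such $k$ and $z$.

Let $\Delta=\cS\cap[1,z]$, which contains $1$. For $j\in\Delta$, put
\[
n=n_j=\Big\lfloor\frac{\log(k/j)}{x+\epsilon}\Big\rfloor\ge\Big\lfloor\frac{\log R}{x+\epsilon}\Big\rfloor .
\]
Then $z/k\ge j/k\ge e^{-(x+\epsilon)(n+1)}$. By Lemma \ref{local}, with $\P_j$-probability at least $e^{-n(\Lambda^*(x)+\epsilon)}$, the value $k'=Z_n$ satisfies
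\[
e^{-2\epsilon n-(x+\epsilon)}\le k'/k\le1 .
\]
For such $k'$, Lemma \ref{thin} gives $\P_{k'}(0<Z_1\le z)\ge(k'/k)(z/k)^a$. Multiplying these bounds, we obtain, for $R$ large enough,
\[
\P_j(Z_{n_j+1}\in\Delta)\ge e^{-cn_j-(1+a)(x+\epsilon)}\ge r^{n_j+1}\qquad\text{for all }j\in\Delta .
\]

Thus the matrix $B(i,j)=r^{-n_i-1}\P_i(Z_{n_i+1}=j)$ on the finite set $\Delta$ has row sums at least $1$. It dominates a stochastic matrix, and the latter has a recurrent state $j$. Hence $\sum_lB^l(j,j)=\infty$.

Now define stopping times by $\sigma_0=0$ and $\sigma_{l+1}=\sigma_l+n_{Z_{\sigma_l}}+1$ as long as $Z_{\sigma_l}\in\Delta$; all later ones are infinite. The finite $\sigma_l$ are distinct, so
\[
\sum_lB^l(j,j)=\sum_l\E_j[r^{-\sigma_l};\sigma_l<\infty,Z_{\sigma_l}=j]\le\sum_nr^{-n}\P_j(Z_n=j)\le\sum_n(\gamma/r)^n<\infty .
\]
This is a contradiction.
\end{proof}

For the lower bounds we use the local rate
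\[
\ell(x)=\sup_{\epsilon>0}\ \limsup_{n\to\infty}\Big\{-\frac1n\log\P\Big(\Big|\frac{\log Z_n}n-x\Big|<\epsilon\Big)\Big\},
\]
which is a lower semicontinuous function of $x$.

\begin{lem}\label{low}
(i) If $0<\theta<\gamma$, there is $K$ such that $\P(1\le Z_n\le K)\ge\theta^n$ for all large $n$.

(ii) We have $\ell(x)\le L^*(x)$ for all $x\ge0$.
\end{lem}

\begin{proof}
(i) Choose $j\in\cS$ and $r\ge1$ with $\P_j(Z_r=j)>\theta^r$. Choose $K$ with $\P_j(1\le Z_i\le K)>0$ for all $i<r$. Let the process reach $j$ at a fixed time, return to $j$ every $r$ steps, and lie in $[1,K]$ after the remaining $i<r$ steps. This has probability at least $c\,\P_j(Z_r=j)^{n/r}$.

(ii) If $\gamma=0$, then $L=\Lambda$ and Lemma \ref{local} applies directly. Let $\gamma>0$. With the convention $0\cdot\infty=0$, put
\[
\phi(x)=\inf\{s\Lambda^*(y)-(1-s)\log\gamma:\ 0\le s\le1,\ sy=x\}.
\]
Use (i) for the first $n-\lfloor sn\rfloor$ generations, and Lemma \ref{local} with slope $y\ge0$ for the others. This shows that $\ell\le\phi$ on $[0,\infty)$.

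The conjugate of a maximum of closed proper convex functions is the closed convex hull of their conjugates \cite[Theorem 16.5]{Ro}. Hence $L^*$ is the lower semicontinuous envelope of $\phi$, and so $\ell\le L^*$ on $(0,\infty)$. Finally,
\[
L^*(0)=-\inf L=\min\{\Lambda^*(0),-\log\gamma\}\ge\phi(0)\ge\ell(0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The function $L$ is convex and lower semicontinuous, with $L(0)=0$. Let $t_*$ be its largest minimizer on $(-\infty,0]$, and let $t_*=-\infty$ if there is none. On $(t_*,0)$ the function $L$ is finite and strictly increasing. So on this interval $L=\Lambda>\log\gamma$ and $\Lambda'>0$.

First let $t>t_*$; to prove (\ref{mom}) we may assume $L(t)<\infty$. Put $g(k)=\E[(T_k/k)^t;T_k>0]$. We claim that
\begin{equation}\label{g}
\sup_kg(k)<\infty\qquad\text{and}\qquad\limsup_{k\to\infty}g(k)\le\E m_0^t .
\end{equation}
For $0\le t\le1$ this is Jensen's inequality. For $t>1$, the reversed martingale $T_k/k$ converges to $m_0$ in $L^t$. For $t_*<t<0$, Lemma \ref{down} shows that the variables $(T_k/k)^t\mathbf 1_{\{T_k>0\}}$ are uniformly integrable, and they converge a.s.\ to $m_0^t$. This proves (\ref{g}).

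Let $\theta>e^{L(t)}$, and put $Q(k,j)=\theta^{-1}(j/k)^t\P_k(Z_1=j)$ for $k,j\in\cS$. By (\ref{g}), $\|Q\|<\infty$ and $Q1\le1$ outside a finite set $\Delta$. Hence $\|Q_\Delta^n\|\le1$. Also $Q^n(j,j)\le(\gamma/\theta)^n$, which is summable. By Lemma \ref{ker}, the sequence
\[
\theta^{-n}\E[Z_n^t;Z_n>0]=Q^n1(1)
\]
is bounded. This gives (\ref{mom}).

Now let $t\le t_*$. We use $Z_n^t\le Z_n^s$ on $\{Z_n>0\}$, with $s\downarrow t_*$ if $t_*<0$ and with $s=0$ if $t_*=0$. This bounds the left side of (\ref{mom}) by $L(t_*)\le L(t)$.

Finally, suppose $\E\log m_0\in(0,\infty)$. Then $L$ is nondecreasing on $[0,\infty)$. So the upper bound just proved is
\[
\hat L(t):=L(\max(t,t_*))=\inf_{s\ge t}L(s).
\]
The function $\hat L$ is convex and lower semicontinuous. Its conjugate equals $L^*$ on $[0,\infty)$ and $\infty$ elsewhere. By Lemma \ref{low} and convex duality,
\[
\liminf_{n\to\infty}\frac1n\log\E[Z_n^t;Z_n>0]\ge\sup_{x\ge0}\{tx-\ell(x)\}\ge\sup_{x\ge0}\{tx-L^*(x)\}=\hat L(t).\qedhere
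\]
\end{proof}

\section{Large deviations for $\log Z_n$}\label{S4}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{The upper bound.} It suffices to consider a closed set $B\subset[0,\infty)$ and a number $c$ with $0<c<\inf_BI$. Let $\mathcal T=(-\infty,\beta)\cup\{0\}$. By the convexity of $L$, the supremum defining $I$ may be restricted to $\mathcal T$. So the open sets
\[
H_t=\{y:ty-L(t)>c\},\qquad t\in\mathcal T,
\]
cover $B$. By Markov's inequality and Theorem \ref{T2}, $\P((\log Z_n)/n\in H_t)\le e^{-cn+o(n)}$. It remains to find a finite subcover.

Choose $b\ge0$ with $\P(\log m_0\le b)>e^{-c}$. For $t<0$ we have $L(t)>tb-c$, so $H_t$ does not meet $[b,\infty)$. If $B\cap[b,\infty)$ is nonempty, its least element therefore lies in some $H_t$ with $t\ge0$. This $H_t$ contains all of $B\cap[b,\infty)$. The set $B\cap[0,b]$ is compact, and the upper bound follows.

\emph{The lower bound.} The lower bound with $L^*$ is Lemma \ref{low}(ii). This proves the theorem when $\beta\ge\kappa$.

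From now on let $\beta<\kappa$. Since $\E Z_1^t\le\E m_0^t$ for $0<t\le1$, we have $\beta\ge\min(1,\kappa)$. Thus $1\le\beta<\kappa$, the mean $\E m_0$ is finite, and $\Lambda$ is differentiable at $\beta$. By the definition of $\beta$,
\begin{equation}\label{tail}
\limsup_{z\to\infty}\frac{\log\P(Z_1>z)}{\log z}=-\beta .
\end{equation}

\emph{Sufficiency of (\ref{R}).} Suppose that (\ref{tail}) is a limit. For fixed $j\ge1$, $y>0$ and $\epsilon>0$,
\begin{equation}\label{jump}
\P_j\big(e^{yn}<Z_1\le e^{(y+\epsilon)n}\big)\ge\P(Z_1>e^{yn})-j\,\P\big(Z_1>e^{(y+\epsilon)n}/j\big)=e^{-\beta yn+o(n)}.
\end{equation}
Let $v=\Lambda'(\beta)$ if $\Lambda(\beta)\ge\log\gamma$, and $v=0$ otherwise. In both cases $v$ is a subgradient of $L$ at $\beta$. So for $0\le x\le v$ we have $I(x)=L^*(x)\ge\ell(x)$. Now let $x\ge0$ and $x>v$.

If $\Lambda(\beta)\ge\log\gamma$, use (\ref{jump}) with $y=x-v$ in the first generation. The population is then at least $\max(1,e^{-v(n-1)})$. So Lemma \ref{local} applies, with slope $v$, to the remaining $n-1$ generations. This gives
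\[
\ell(x)\le\beta(x-v)+\Lambda^*(v)=\beta x-\Lambda(\beta).
\]
If $\Lambda(\beta)<\log\gamma$, use Lemma \ref{low}(i) for $n-1$ generations and (\ref{jump}) with $y=x$ in the last one. This gives $\ell(x)\le\beta x-\log\gamma$.

In both cases $\ell(x)\le\beta x-L(\beta)\le I(x)$. Hence the LDP holds with rate function $I$.

\emph{Necessity of (\ref{R}).} Suppose that (\ref{tail}) is not a limit. Then there is $\delta>0$ such that
\[
\P(Z_1>N)\le N^{-\beta-\delta}
\]
for infinitely many integers $N$. Fix $t\in(\beta,\kappa)$ and $\eta\in(0,\delta/\beta)$. Then fix $b\in(0,\beta)$ with $b+t\eta>\beta(1+\eta)$. These choices give
\[
\beta':=\frac{\min(\beta+\delta,\ b+t\eta)}{1+\eta}>\beta .
\]

For $N$ as above, let $\bar Z_n$ be the process built from the variables $\min(X_{n,i},N)$. The constants below depend on neither $N$ nor $n\ge1$. First,
\[
\P(Z_n\ne\bar Z_n)\le\sum_{i<n}(\E m_0)^i\,\P(Z_1>N)\le C^nN^{-\beta-\delta}.
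\]
Next, Rosenthal's inequality \cite{Ros} states that $\E(\sum V_i)^t\le C_t\{(\sum\E V_i)^t+\sum\E V_i^t\}$ for independent $V_i\ge0$. We apply it given $\xi$ and $\bar Z_n$, and use $\E\min(Z_1,N)^t\le N^{t-b}\E Z_1^b$. This gives
\[
\E\bar Z_{n+1}^t\le C_t\big\{\E m_0^t\;\E\bar Z_n^t+(\E m_0)^nN^{t-b}\,\E Z_1^b\big\}.
\]
Hence $\E\bar Z_n^t\le C^nN^{t-b}$. By Markov's inequality,
\[
\P(Z_n\ge N^{1+\eta})\le C^n\big(N^{-\beta-\delta}+N^{-b-t\eta}\big)\le C_1^nN^{-\beta'(1+\eta)} .
\]
Taking $n=\lceil(1+\eta)(\log N)/x\rceil$ and letting $N\to\infty$, we obtain, for every $x>0$,
\begin{equation}\label{inf}
\liminf_{n\to\infty}\frac1n\log\P(Z_n>e^{xn})\le\log C_1-\beta'x .
\end{equation}

On the other hand, $\P(Z_n\ge z)\ge\P(Z_1>0)^{n-1}\P(Z_1\ge z)$. By monotonicity of the tail, (\ref{tail}) also holds along every geometric sequence. Therefore
\begin{equation}\label{sup}
\limsup_{n\to\infty}\frac1n\log\P(Z_n\ge e^{(x+1)n})\ge\log\P(Z_1>0)-\beta(x+1).
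\end{equation}
Suppose that an LDP held with some rate function $\tilde I$. The left side of (\ref{inf}) would be at least $-\inf_{(x,\infty)}\tilde I\ge-\inf_{[x+1,\infty)}\tilde I$, and hence at least the left side of (\ref{sup}). Since $\beta'>\beta$, this is impossible for large $x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
By Jensen's inequality, $L(t)\ge\mu t$ for all $t$. Hence $I=L^*$ on $[0,\mu]$, and $L^*(\mu)=0$. Being convex and nonnegative, $L^*$ is nonincreasing on $[0,\mu]$. As a map into $[0,\infty]$, it is continuous on $(0,\mu)$, except possibly at the left endpoint of its domain. If $\gamma>0$ there is no exception, because $L^*(0)<\infty$. Now apply the two unconditional bounds of Theorem \ref{T1} to $B=[0,x]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Let $L_\beta$ equal $L$ on $(-\infty,\beta]$ and $\infty$ elsewhere. Since $m_0\ge1$, we have $L\le0$ on $(-\infty,0]$, and so $I=L_\beta^*$ on all of $\R$. By duality, $I=\Lambda^*$ if and only if $L_\beta=\Lambda$. This means that $\beta\ge\kappa$ and
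\[
\E p_1=\gamma\le\inf_t\E m_0^t=\P(p_1=1).
\]
The last inequality holds exactly when $p_1\in\{0,1\}$ a.s. The result follows from Theorem \ref{T1} and the uniqueness of the rate function \cite[Lemma 4.1.4]{DZ}.
\end{proof}

\section{Appendix: proof of Lemma \ref{ker}}

\begin{proof}
We remove the points of $\Delta$ one at a time. Let $j\in\Delta$, $\Delta'=\Delta\setminus\{j\}$ and $M=\sup_{n\ge0}\|Q_\Delta^n\|\ge1$. It suffices to show that $\sup_n\|Q_{\Delta'}^n\|<\infty$.

The number $Q_{\Delta'}^n1(k)$ is the total weight of the paths of length $n$ starting from $k$. A step that does not start at $j$ has the same weight under $Q_{\Delta'}$ and $Q_\Delta$.

Split a path starting from $j$ at its last visit to $j$, say at time $i$. The first part avoids the absorbing set $\Delta'$, so such parts have total weight at most $Q^i(j,j)$. The second part is either empty, or consists of one step followed by a path avoiding $j$. Hence
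\[
Q_{\Delta'}^n1(j)\le M':=M\max(1,\|Q\|)\sum_{i\ge0}Q^i(j,j),\qquad 1\le M'<\infty .
\]
For $k\ne j$, split a path at its first visit to $j$, if there is one. This gives $Q_{\Delta'}^n1(k)\le M'Q_\Delta^n1(k)\le M'M$.
\end{proof}

\end{document}
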